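\documentclass[12pt]{amsart}
\usepackage{amssymb}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\lcm}{\mathrm{lcm}}

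\title[Leopoldt's theorem for relative extensions]{Leopoldt's theorem for relative extensions of abelian number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/K$ be an extension of number fields with $L/\Q$ abelian. Leopoldt proved that $\OO_L$ is free over its associated order when $K=\Q$. We give necessary and sufficient conditions for freeness whenever $[K:\Q]$ or $[L:K]$ is odd, and whenever $L$ has prime power conductor. Wild ramification is allowed. For every $L/K$, we show that the class of $\OO_L$ in the Picard group of the associated order is killed by $[K:\Q]$, and we determine the odd part of its order.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $L/K$ be an extension of number fields with $L/\Q$ abelian, and put $G=\Gal(L/K)$. The elements of $K[G]$ that carry the ring of integers $\OO_L$ into itself form the associated order $\A_{L/K}$. Following Johnston \cite{johnston}, we call $L/K$ \emph{Leopoldt} if $\OO_L$ is free over $\A_{L/K}$. For a tame (i.e. at most tamely ramified) extension, this means that there is a normal integral basis. This paper is concerned with deciding which extensions are Leopoldt.

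Leopoldt \cite{leopoldt} proved that all abelian extensions of $\Q$ have this property. Work of Chan \& Lim \cite{cl}, Bley \cite{bley} and Byott \& Lettl \cite{bl} extended his theorem to the cyclotomic base fields $\Q^{(m)}$. Inside $\Q^{(p^r)}$, with $p$ an odd prime, G\'omez Ayala \cite{gomez} dealt with quadratic extensions and Johnston \cite{johnston} with extensions of $p$-power degree. Johnston also treated the real base fields $\Q^{(p^r)+}$ and their composita. Lettl \cite{lettl} showed that $\OO_L$ is always locally free over $\A_{L/K}$.

In the other direction, Brinkhuis proved that there is no normal integral basis if $G$ has odd order and is not a direct factor of $\Gal(L/\Q)$ (see \cite{brink83}), or if $L/K$ is unramified and $G$ has exponent greater than $2$ (see \cite{brink87}). Further tame counterexamples, many of prime conductor, are due to Brinkhuis, Cougnard and Greither (\cite{brink94}, \cite{cougnard}, \cite{greither}). Under additional hypotheses, Greither \& Johnston \cite{gj} showed that a normal integral basis forces $L=KL'$ with $K$ and $L'$ of coprime conductors.

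To state our results, we fix some notation. For a prime $p$, let $e_p$ be its ramification index in $K/\Q$ and let $\fa_p$ be the product of the primes of $K$ above it. These primes have a common inertia group $G_p=T_p\times W_p\subseteq G$, where $W_p$ is a $p$-group and $T_p$ is cyclic of order dividing $p-1$. Put
$$W=\prod_p W_p,\qquad R=\{p:|T_p|\geq 3\},\qquad Q=\{p:|T_p|=2\}.$$
For $g\in G$ of order $2$, let $\fd_g$ be the product of those $\fa_p$ for which $T_p=\langle g\rangle$. Let $\B_p$ be the maximal pro-$p$ extension of $\Q$ in $\Q^{(p^\infty)}$; for odd $p$ this is the $\Z_p$-extension. Let $\B$ be the compositum of all the $\B_p$. Let $\B_K$ be the compositum of those $\B_p$, with $p$ odd, for which $K\B_p/K$ is totally ramified above $p$; this condition holds whenever $p\nmid e_p$. Finally, $p^*=(-1)^{(p-1)/2}p$ for odd $p$.

\begin{theorem}\label{oddbase}
Suppose that $K$ has odd degree and conductor $f$. Then $L/K$ is Leopoldt if and only if
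\begin{enumerate}
\item $L\subseteq K\B_K\Q^{(m)}(\sqrt{p^*}:p\mid f)$ for some $m$ prime to $f$; and
\item $\fd_g$ is principal for every $g\in G$ of order $2$.
\end{enumerate}
\end{theorem}

In particular, if $[L:\Q]$ is odd, then $L/K$ is Leopoldt if and only if $L\subseteq K\B_K\Q^{(m)}$ for some $m$ prime to $f$.

\begin{theorem}\label{oddtop}
Suppose that $[L:K]$ is odd. Then $L/K$ is Leopoldt if and only if
\begin{enumerate}
\item every $p\in R$ has either $e_p=1$, or $e_p=2$ and $T_p\subseteq W$;
\item $L\subseteq K\B_K\Q^{(m)}$, where $m=\prod_{p\in R}p$; and
\item for every character $\psi$ of $W$, the product of Gauss sums $J(\psi)$ defined in \eqref{defJ} is a unit times a square in $K(\psi)$.
\end{enumerate}
If $L/K$ is also tame, then it has a normal integral basis if and only if $L=KL'$ for some abelian field $L'$ of conductor prime to that of $K$.
\end{theorem}

Condition (c) is empty unless $e_p=2$ for some $p\in R$.

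These criteria come from a calculation of the order $n(L/K)$ of the class of $\OO_L$ in $\Pic(\A_{L/K})$. Projective $\A_{L/K}$-modules are determined by rank and determinant, so $n(L/K)$ is also the least $n\geq1$ for which $\OO_L^{\oplus n}$ is free.

\begin{theorem}\label{primepower}
Suppose that $L\subseteq\Q^{(p^\infty)}$, where $p$ is any prime. If $|T_p|\leq2$, then $L/K$ is Leopoldt. Otherwise $n(L/K)=[K:\Q]$.
\end{theorem}

In general we need two invariants. We write $X_F$ for the group of Dirichlet characters of an abelian field $F$. We factor a Dirichlet character as $\xi=\prod_p\xi_p$ with $\xi_p$ of $p$-power conductor, and put $\xi^\flat=\prod_{p\notin R}\xi_p$.

\begin{definition}
Let $N$ be the least integer $m\geq1$ such that
\begin{itemize}
\item[(N1)] $e_p\mid m$ for all $p\in R$;
\item[(N2)] $(\xi^\flat)^m\in X_K$ for all $\xi\in X_{L^W}$; and
\item[(N3)] $(\xi^\flat)^m\in X_{K\B}$ for all $\xi\in X_L$.
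\end{itemize}
For $p\in Q$ with $W_p\neq1$, choose a generator $w_p$ of $W_p$ and put $\Lambda_p=\OO_{K(\zeta_p)}[G]/(w_p-\zeta_p)$. Let $D$ be the least common multiple of the orders of the $\fd_g$ in the class group of $K$ and the orders of these $\fa_p\Lambda_p$ in $\Pic(\Lambda_p)$.
\end{definition}

The integers satisfying (N1)--(N3) are the multiples of $N$. Note that $D=1$ if $Q$ is empty.

\begin{theorem}\label{order}
Let $L/K$ be any extension with $L/\Q$ abelian, and let $n=n(L/K)$. Then:
\begin{enumerate}
\item $n$ divides $\lcm_p\,e_p$, and hence divides $[K:\Q]$.
\item $N$ divides $4n$.
\item $n$ and $\lcm(N,D)$ have the same odd part.
\item If $[L:K]$ is odd, then $n=N$ or $N/2$. If in addition $L/K$ is tame, then $n=N$.
\end{enumerate}
\end{theorem}

We work with resolvends, in the sense of McCulloh \cite{mcculloh}. Section \ref{local} treats prime power conductor by decomposing cyclotomic integers according to roots of unity, as in \cite{cl}, \cite{bl} and \cite{johnston}. Section \ref{global} factors the resolvends of a general extension into these pieces, and reproves Lettl's local freeness along the way. The lower bounds of Section \ref{conj} start from Brinkhuis's idea of dividing by the complex conjugate. We combine it with a congruence for valuations in $\Q^{\mathrm{ab}}$, and apply it to each character of $W$ separately. Section \ref{proof-order} constructs generators from Gauss sums and roots of unity, which gives the matching upper bounds.

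We do not determine the $2$-part of $n(L/K)$ in general, so the classification is incomplete when $[K:\Q]$ and $[L:K]$ are both even. That case includes the question of the solubility of the negative Pell equation for a product of two primes (Remark \ref{pell}).

\section{Resolvends}\label{resolvends}

Let $E=\Q^{\mathrm{ab}}\subset\C$, with ring of integers $\OO$ and group of roots of unity $\mu$. Let $\zeta_k$ denote a primitive $k$-th root of unity. We have $\Omega:=\Gal(E/\Q)=\prod_pI_p$, where $I_p=\Z_p^\times$ is the inertia group at $p$, and we write $\omega=(\omega_p)$ accordingly. Put $\Omega_F=\Gal(E/F)$, and let $h:\Omega_K\to G$ be restriction.

The group $\Omega$ acts on $E[G]$ through the coefficients. Characters of $G$ are extended $E$-linearly, and a product of additive subgroups of $E[G]$ means the span of the products. For a character $\psi$ of a subgroup $H\subseteq G$, put $\eps_\psi=|H|^{-1}\sum_{g\in H}\psi(g)^{-1}g$. For a number field $F\subset E$ and a continuous homomorphism $\phi:\Omega_F\to G$, put
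$$V_F(\phi)=\{x\in E[G]:\omega(x)=\phi(\omega)x\textrm{ for all }\omega\in\Omega_F\}.$$

\begin{lemma}\label{descent}
Let $M,M'$ be $\OO_F$-submodules of $V_F(\phi)$. Then $\OO M\cong\OO\otimes_{\OO_F}M$, and $\OO M=\OO M'$ implies $M=M'$.
\end{lemma}

\begin{proof}
Galois descent gives $E\otimes_FV_F(\phi)=E[G]$, and $\OO$ is faithfully flat over $\OO_F$.
\end{proof}

\begin{definition}
The \emph{resolvend} of $\alpha\in L$ is $\rho(\alpha)=\sum_{g\in G}g(\alpha)g^{-1}$. We put $\R=\R_{L/K}=\rho(\OO_L)$ and abbreviate $\A_{L/K}$ to $\A$.
\end{definition}

\begin{lemma}\label{basic}
The map $\rho:L\to V_K(h)$ is a $K[G]$-isomorphism, and $\R=V_K(h)\cap\OO[G]$. Both $\R$ and $\A$ are stable under $\Omega$. If $L/K$ is unramified at all finite primes not above $p$, then $\OO[1/p]\R=\OO[1/p][G]$.
\end{lemma}

\begin{proof}
The first statement follows on comparing coefficients. Since $\Omega$ is abelian, $\omega\rho(\alpha)=\rho(\omega\alpha)$ for all $\omega\in\Omega$, which gives the second. For the third, the matrix of conjugates of a local integral basis is invertible at each unramified prime.
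\end{proof}

Thus if $\OO_L$ is invertible over $\A$, its $m$-th tensor power is isomorphic to $\R^m\subset V_K(h^m)$.

\section{Extensions of Prime Power Conductor}\label{local}

In this section $K\subseteq L\subset\Q^{(p^\infty)}$. Thus $G=T\times W$ with $T=T_p$, and $e:=e_p=[K:\Q]$. We write $\eps_1$ for the idempotent of the trivial character of $W$, and $\M_B$ for the maximal order of a commutative semisimple algebra $B$.

\begin{prop}\label{pieces}
\mbox{}
\begin{enumerate}
\item If $|T|\leq2$, then $L/K$ is Leopoldt.
\item If $p$ is odd, then $\A=\M_{K[W]}[T]$, the module $\R$ is invertible over $\A$, and $\R(1-\eps_1)$ is free over $\A(1-\eps_1)$.
\item If $p$ is odd and $\psi\neq1$ is a character of $W$, then $\OO\R\eps_\psi=\OO[G](\sqrt{p^*})^a\eps_\psi$ for some $a\in\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F_k=\Q^{(p^k)}$. Put $k_0=1$ if $p$ is odd and $k_0=2$ if $p=2$. Choose $r\geq k_0$ minimal with $K\subseteq F_r$, and then $s\geq0$ minimal with $L\subseteq F_{r+s}$. Put
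$$\tilde G=\Gal(F_{r+s}/K),\quad C=\Gal(F_{r+s}/F_r)=\langle\gamma\rangle,\quad H=\Gal(F_{r+s}/L),$$
and $\Delta=\tilde G/C$. By minimality, $\Delta$ and $H$ act faithfully on $F_{k_0}$. Let $M_k$ be the $\Z$-span of the primitive $p^{r+k}$-th roots of unity. Then $\OO_{F_{r+s}}=\OO_{F_r}\oplus M_1\oplus\cdots\oplus M_s$, and the summands are cut out by idempotents of $\Q[C]$. Hence
\begin{equation}\label{decomp}
\OO_L=\OO_{L\cap F_r}\oplus M_1^H\oplus\cdots\oplus M_s^H,
\end{equation}
and the summands are cut out by idempotents of $\A$.

Fix $1\leq k\leq s$, and put $\zeta=\zeta_{p^{r+k}}$, $j=\min(r,k)$ and $\delta=\gamma^{p^{k-j}}$. Then $\eta=\delta(\zeta)/\zeta\in F_r$ is a primitive $p^j$-th root of unity. For $b\in(\Z/p^j\Z)^\times$, let $M_{k,b}$ be the span of the $\zeta^{b'}$ with $b'\equiv b\bmod p^j$. On this group $\delta$ acts as $\eta^b$, so $M_k=\bigoplus_bM_{k,b}$. Moreover $M_{k,b}=\OO_{F_r}[C]\cdot\zeta^b$, and $\OO_{F_r}[C]$ acts on it through
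$$\OO_{F_r}[X]/(X^{p^{k-j}}-\eta^b)\cong\OO_{F_{\max(r,k)}}.$$
Thus $b$ indexes a simple factor of $F_r[C]$, and $M_{k,b}$ is free on $\zeta^b$ over the maximal order of that factor.

Suppose that $\Delta$ acts freely on $(\Z/p^j\Z)^\times$. Then each orbit corresponds to a simple factor of $K[C]$, which maps isomorphically to each factor of $F_r[C]$ in that orbit. Let $S$ be a set of orbit representatives and put $\beta=\sum_{b\in S}\zeta^b$. Then $\M_{K[C]}\cdot\beta=\bigoplus_{b\in S}M_{k,b}$, so $M_k=\mathcal B\cdot\beta$ with $\mathcal B=\M_{K[C]}\OO_K[\tilde G]$. Since $H$ permutes the $M_{k,b}$ freely, $M_k^H=\tr_H(M_k)=\mathcal B\cdot\tr_H(\beta)$.

The action is free unless $p=2$, $k=1$ and $|\Delta|=2$. In that case choose $u\in\tilde G\setminus C$, with $u\in H$ if $H\neq1$. As $u(i)=-i$, the quotient $\eta'=u(\zeta)/\zeta$ is a primitive $2^r$-th root of unity, and so $\OO_{F_r}=\OO_K\oplus\OO_K\eta'$. Hence $M_1=\OO_{F_r}\zeta=\OO_K\zeta\oplus\OO_Ku(\zeta)$, and $M_1^H=\mathcal B\cdot\tr_H(\zeta)$.

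So every $M_k^H$ is cyclic, and therefore free, over the corresponding factor of the image of $\mathcal B$ in $K[G]$. If $p$ is odd, this image is $\M_{K[W]}[T]$ and $L\cap F_r=L^W$. The extension $L^W/K$ is tame, so $\OO_{L^W}$ is invertible over $\OO_K[T]$ by Noether's theorem. This proves (b).

For (a), it remains to generate the first summand of \eqref{decomp} when $[L\cap F_r:K]=2$. Let $p=2$, so that this summand is $\OO_K\oplus\OO_K\zeta_{2^r}$. If $r=2$, it is generated by $1+i$, since $\frac12\tr_{F_2/\Q}$ preserves it. If $r\geq3$, then $t=\tr_{F_r/K}(\zeta_{2^r})=\zeta_{2^r}\pm\zeta_{2^r}^{-1}$ divides $2$. So $t^{-1}\tr_{F_r/K}$ preserves the summand, and $\zeta_{2^r}$ is a generator.

Now let $p$ be odd; this case is due to G\'omez Ayala \cite{gomez}. Let $\sigma$ generate $\Delta$, which has order $2|H|$, and put $\theta=\prod_{i=0}^{|H|-1}\sigma^i(\zeta_{p^r}-\zeta_{p^r}^{-1})$. Then $\sigma\theta=-\theta$, and $\theta$ generates the prime of $L^W$ above $p$. If $\varphi$ is the Frobenius at $2$, then $\theta'=\theta^2/\varphi(\theta)$ has the same two properties and $\theta'\equiv1\bmod2$. A comparison of discriminants shows that $(1+\theta')/2$ generates a normal integral basis of $L^W/K$. This proves (a).

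For (c), identify $\tilde G$ with $\Delta\times C$ and $C$ with $W$, and let $\psi$ have order $p^k$. The module $\R\eps_\psi$ is generated over $\A$ by
$$\rho(\tr_H\beta)\eps_\psi=\sum_{d\in\Delta}\sum_{b\in S}\langle d(\zeta^b)\,|\,\psi\rangle\,d^{-1}\eps_\psi,\qquad\langle\zeta'\,|\,\psi\rangle=\sum_{c\in C}\psi(c)^{-1}c(\zeta').$$
Applying $\delta$ shows that $\langle\zeta^{b'}\,|\,\psi\rangle=0$ unless $\eta^{b'}=\psi(\delta)$. Exactly one of the $\zeta'=d(\zeta^b)$ satisfies this condition. For it,
$$|\langle\zeta'\,|\,\psi\rangle|^2=\sum_{c\in C}\psi(c)^{-1}\tr_{F_{r+s}/F_r}(c(\zeta')/\zeta')=|C|\cdot|\langle\delta\rangle|,$$
because $c(\zeta')/\zeta'$ equals $\psi(c)$ for $c\in\langle\delta\rangle$, and is otherwise a $p$-power root of unity outside $F_r$. As $F_{r+s}$ has only one prime above $p$, the number $\langle\zeta'\,|\,\psi\rangle$ is a unit times a power of $\sqrt{p^*}$.
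\end{proof}

For a valuation $v$ and a module $M\subset E$, let $v(M)$ be the least valuation of an element of $M$. The next lemma is the usual calculation of tame resolvents (compare Theorem 26 of \cite{frohlich}).

\begin{lemma}\label{tameval}
Let $p$ be odd and let $v$ be a valuation of $E$ with $v(p)=1$. There is a map $a:\widehat T\to[0,1)$, inducing an injective homomorphism $\widehat T\to\Q/\Z$, such that
$$v(\chi(\R))=v(|W|)+a(\chi)/e$$
for every character $\chi$ of $G/W=T$.
\end{lemma}

\begin{proof}
By \eqref{decomp}, $\tr_{L/L^W}(\OO_L)=|W|\OO_{L^W}$, so we may assume that $W=1$. Put $t=|T|$. The completion of $L$ has a uniformizer $\pi$ such that $\pi^t$ lies in the completion of $K$. The group $T$ acts on $\pi$ by a faithful character $\vartheta$. For $0\leq i<t$, the $\vartheta^i$-part of the valuation ring is generated by $\pi^i$. So we may take $a(\vartheta^i)=i/t$.
\end{proof}

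For odd $p$, let $\mu_{p-1}$ be the torsion subgroup of $I_p$, and put
\begin{equation}\label{gauss}
\tau=\sum_{\sigma\in\mu_{p-1}}\sigma(\zeta_p)h(\sigma^e)^{-1}\in\Z[\zeta_p][T].
\end{equation}
The character values of $\tau$ are Gauss sums. The comparison of Gauss sums with norms of tame resolvents used in the next proof is classical; see \cite{frohlich} and \cite{brink94}.

\begin{prop}\label{norm}
There is $x\in E[G]^\times$ such that $\OO\R^e=\OO\A x$ and $\omega(x)=h(\omega^e)x$ for all $\omega\in\Omega$. If $p$ is odd, we may take $x\eps_1=|W|^e\tau\eps_1$.
\end{prop}

\begin{proof}
Fix coset representatives $\sigma_1,\dots,\sigma_e$ of $\Omega/\Omega_K$, and put $\mathcal N(y)=\prod_i\sigma_i(y)$ for $y\in V_K(h)$. If $\omega\sigma_i=\sigma_{i'}\kappa_i$ with $\kappa_i\in\Omega_K$, then $\prod\kappa_i=\omega^e$. Hence $\omega\mathcal N(y)=h(\omega^e)\mathcal N(y)$. If $y$ generates $\R\eps$ for an idempotent $\eps\in\A\cap\Q[G]$, then so does each $\sigma_i(y)$ by Lemma \ref{basic}, and $\mathcal N(y)$ generates $\R^e\eps$. By Proposition \ref{pieces}, this settles the case $p=2$, and the component $1-\eps_1$ when $p$ is odd.

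Let $p$ be odd and put $x_1=|W|^e\tau\eps_1$. This element transforms under $\Omega$ as required. Since $I_p$ is procyclic, $\sigma\mapsto h(\sigma^e)$ maps $\mu_{p-1}$ onto $T$. So $\tau$ is the resolvend of a Gaussian period, which generates a normal integral basis over $\Q$ of a subfield of $\Q^{(p)}$. By Lemmas \ref{basic} and \ref{tameval} for that field, $\tau$ is a unit away from $p$, and $0\leq v(\chi(\tau))<1$ for all $\chi\in\widehat T$ and all $v$ above $p$.

Choose $y$ generating $\R\eps_1$ locally at $p$. Then $\mathcal N(y)=y'x_1$ with $y'\in\Q[G]\eps_1$, and $v(\chi(y'))=a(\chi)-v(\chi(\tau))$ lies in $(-1,1)$. It is an integer because $p$ is unramified in $\Q(\chi)$, so it is zero. As $p\nmid|T|$, it follows that $x_1$ generates $\OO\R^e\eps_1$ at $p$. It does so away from $p$ by Lemma \ref{basic}.
\end{proof}

\section{From Prime Power Conductor to Arbitrary Conductor}\label{global}

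We return to a general extension $L/K$. Put $U_p=I_p\cap\Omega_K$. Let $K_p\subseteq L_p$ be the subfields of $\Q^{(p^\infty)}$ fixed by $U_p$ and $I_p\cap\Omega_L$. Then $[K_p:\Q]=e_p$, and $h$ identifies $\Gal(L_p/K_p)$ with $G_p$. Let $\A_p$, $\R_p$, $\tau_p$ and $x_p$ be the objects attached to $L_p/K_p$ in Section \ref{local}, regarded inside $E[G]$. Thus
\begin{equation}\label{xp}
\OO\R_p^{e_p}=\OO\A_px_p,\qquad\omega(x_p)=h(\omega_p^{e_p})x_p\quad(\omega\in\Omega).
\end{equation}
Primes unramified in $L/\Q$ are omitted from all products.

\begin{prop}\label{product}
We have $\OO\R=\OO[G]\prod_p\R_p$ and $\OO\A=\OO[G]\prod_p\A_p$. The module $\R$ is invertible over $\A$.
\end{prop}

\begin{proof}
Let $\tilde K=\prod K_p$ and $\tilde L=\prod L_p$. The extensions $\tilde K/K$ and $\tilde L/L$ are unramified at all finite primes. The group $\Gal(\tilde K/K)$ acts semilinearly on $\R'=V_{\tilde K}(h)\cap\OO[G]$ by $x\mapsto h(\omega)^{-1}\omega(x)$, with invariants $\R$. Galois descent for the \'etale extension $\OO_{\tilde K}/\OO_K$ gives $\R'=\OO_{\tilde K}\R$. Splitting $G$ into cosets of $h(\Omega_{\tilde K})$ also gives $\R'=\Z[G]\R_{L\tilde K/\tilde K}$.

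Now $\OO_{\tilde L}=\bigotimes\OO_{L_p}$, and the trace maps this ring onto $\OO_{L\tilde K}$. The resolvend of the trace of $\prod\alpha_p$ is the product of the resolvends of the $\alpha_p$. This proves the first formula.

By Proposition \ref{pieces}, $\OO\R$ is therefore invertible over $\OO[G]\prod\A_p$, which must be its ring of multipliers. By flatness this ring is $\OO\A$. Invertibility descends to $\R$ by faithful flatness.
\end{proof}

Let $W'=\prod_{p\neq2}W_p$. The ring $\OO_{K_2}\prod_{p\neq2}\M_{K_p[W_p]}$ is a tensor product of maximal orders with coprime discriminants, so it is the maximal order of $\tilde K[W']$. Hence $\A\supseteq\M_{K[W']}$. For a character $\psi$ of $W'$, the ring $\A_\psi=\A\eps_\psi$ is therefore an $\OO_{K(\psi)}$-algebra, and
\begin{equation}\label{components}
\A\cong\prod_\psi\A_\psi,\qquad\R^m\cong\prod_\psi\R^m\eps_\psi,
\end{equation}
where $\psi$ runs over the characters of $W'$ up to conjugacy over $K$. We also have
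\begin{equation}\label{twisted}
\OO\A\eps_\psi=\begin{cases}\OO[G]\A_2\eps_\psi&\textrm{for a character $\psi$ of $W'$,}\\ \OO[G]\eps_\psi&\textrm{for a character $\psi$ of $W$.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{order}(a)]
Let $m=\lcm_p\,e_p$ and $x=\prod_px_p^{m/e_p}$. By \eqref{xp} and Proposition \ref{product}, we have $x\in V_K(h^m)$ and $\OO\R^m=\OO\A x$. Lemma \ref{descent} gives $\R^m=\A x$.
\end{proof}

If $m$ only satisfies (N1), we can still form $Y_m=\prod_{p\in R}x_p^{m/e_p}$. This lies in $V_K(h^m\phi_m^{-1})$, where
$$\phi_m:\Omega_K\to G,\qquad\phi_m(\omega)=h(\omega)^m\prod_{p\in R}h(\omega_p^m)^{-1}.$$
Note that $\phi_{km}=\phi_m^k$. For $\xi\in X_L$ we have $\xi(\phi_m(\omega))=\xi^\flat(\omega)^m$. Hence
\begin{equation}\label{translate}
\textrm{(N2)}\iff\phi_m(\Omega_K)\subseteq W,\qquad\textrm{(N3)}\iff\phi_m(\Omega_{K\B})=1.
\end{equation}

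\section{Complex Conjugation}\label{conj}

Define an involution of $E[G]$ by $(\sum a_gg)^\dagger=\sum\bar a_gg^{-1}$. It commutes with $\Omega$, fixes every $\eps_\psi$, and satisfies $\chi(x^\dagger)=\overline{\chi(x)}$. For $W=1$, the following lemma is the classical fact that underlies \cite{brink87}.

\begin{lemma}\label{kronecker}
Let $\psi$ be a character of $W$, and let $u\in\OO[G]\eps_\psi$ satisfy $uu^\dagger=\eps_\psi$. Then $u=\zeta g\eps_\psi$ with $\zeta\in\mu$ and $g\in G$.
\end{lemma}

\begin{proof}
Write $u=\sum a_gg\eps_\psi$, summing over representatives of $G/W$. Then $\sum a_g\bar a_g=1$, so $\sum|\omega(a_g)|^2=1$ for all $\omega\in\Omega$. By Kronecker's theorem each nonzero $a_g$ is a root of unity. Hence there is exactly one.
\end{proof}

\begin{lemma}\label{valuation}
Let $p$ be odd, let $v$ be a valuation of $E$ with $v(p)=1$, and let $\sigma$ be a topological generator of $I_p$. There is a homomorphism $\lambda:\mu\to\Q/\Z$ with the following property. If $y\in E^\times$ and $\sigma(y)/y\in\mu$, then in $\Q/\Z$ we have
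$$v(y)=\lambda(\sigma(y)/y)\quad\textrm{and}\quad v(\omega y)=\omega\cdot v(y)\textrm{ for all }\omega\in\Omega=\widehat\Z^\times.$$
\end{lemma}

\begin{proof}
Let $\theta\in\mu$ be the $(p-1)$-th root of unity congruent at $v$ to $\sigma\in\Z_p^\times$. Choose $\lambda$ to be trivial on the $p$-power roots of unity and to send $\theta$ to $1/(p-1)$.

The map $\sigma-1$ is bijective on the $p$-power roots of unity. After multiplying $y$ by one of these, we may assume that $\eta=\sigma(y)/y$ has order prime to $p$. Then $\sigma^i(y)=\eta^iy$. Some $\sigma^{(p-1)p^l}$ fixes $y$, so $\eta^{p-1}=1$. Thus $I_p$ fixes $y^{p-1}$, and $k=(p-1)v(y)$ is an integer. Now $y/(1-\zeta_p)^k$ is a $v$-unit, and inertia fixes its residue. Hence $\eta=\theta^k$, which is the first formula. The second follows because $\sigma(\omega y)/\omega y=\omega(\sigma(y)/y)$.
\end{proof}

\begin{prop}\label{ramified}
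Suppose that $\R^m$ is free over $\A$, and let $p\in R$. Then $e_p\mid2m$. If the image of $T_p$ in $G/W$ has order at least $3$, then $e_p\mid m$.
\end{prop}

\begin{proof}
Write $\R^m=\A x$ and put $z=x/x^\dagger$. By Lemma \ref{basic}, $\omega(x)/x\in\A^\times$ for all $\omega\in\Omega$. So \eqref{twisted} and Lemma \ref{kronecker} give
\begin{equation}\label{cocycle}
(\omega(z)/z)\eps_\psi\in\mu G\eps_\psi\qquad(\omega\in\Omega,\ \psi\in\widehat W).
\end{equation}
In particular, all character values of $\omega(z)/z$ are roots of unity.

Take $v$, $\sigma$ and $\lambda$ as in Lemma \ref{valuation}, and put $c=m/e_p$. For $\chi\in\widehat G$ of order prime to $p$, let $\nu(\chi)=v(\chi(z))$ and let $a(\chi)$ be the number attached to $\chi|_{T_p}$ by Lemma \ref{tameval}. We have $\chi(x^\dagger)=\chi^{-1}(\bar x)$, where the coefficientwise conjugate $\bar x$ also generates $\R^m$. The factors $\R_q$ with $q\neq p$ are trivial at $v$. Proposition \ref{product} and Lemma \ref{tameval} therefore give
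\begin{equation}\label{nu}
\nu(\chi)=c\,(a(\chi)-a(\chi^{-1}))=\begin{cases}c\,(2a(\chi)-1)&\textrm{if }a(\chi)\neq0,\\0&\textrm{otherwise.}\end{cases}
\end{equation}
Since $\sigma$ fixes the values of $\chi$, Lemma \ref{valuation} applies to $y=\chi(z)$. By \eqref{cocycle}, $\omega y$ is a root of unity times $\chi^\omega(z)$. Hence in $\Q/\Z$ we have
\begin{equation}\label{equivariant}
\nu(\chi)=\lambda(\chi(\sigma(z)/z)),\qquad\nu(\chi^\omega)=\omega\cdot\nu(\chi).
\end{equation}

Suppose that $4$ divides $|T_p|$, and choose $\chi$ with $a(\chi)=1/4$. Take $\omega_2=5$ and $\omega_q=-1$ for odd $q$. Then $a(\chi^\omega)=a(\chi)$, and $\omega-1$ generates $4\widehat\Z$. So $4\nu(\chi)=-2c$ is an integer.

Otherwise an odd prime $\ell$ divides $|T_p|$, and we choose $\chi$ with $a(\chi)=1/\ell$. Taking $\omega_\ell=1+\ell$ and $\omega_q=-1$ for $q\neq\ell$ gives $2\ell\nu(\chi)\in\Z$ in the same way. Now take any $\omega\equiv2\bmod\ell$. Then $2\nu(\chi^\omega)\equiv4\nu(\chi)\bmod\Z$. By \eqref{nu}, the difference of the two sides is $2c$. This proves the first claim.

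Finally, \eqref{cocycle} with $\psi=1$ gives $\zeta\in\mu$ and $g\in G$ such that $\nu(\chi)=\lambda(\zeta)+\lambda(\chi(g))$ in $\Q/\Z$ whenever $\chi(W)=1$. As $\nu(1)=0$, the map $\nu$ is a homomorphism to $\Q/\Z$ on such characters. If $T_p$ has image of order $t\geq3$ in $G/W$, one of them has $a(\chi)=1/t$. Then $\nu(\chi^2)-2\nu(\chi)=c$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primepower}]
The first claim is Proposition \ref{pieces}(a). If $|T_p|\geq3$, then $T_p\cong G/W$, so $e_p\mid n(L/K)$ by Proposition \ref{ramified}. Theorem \ref{order}(a) gives the reverse divisibility.
\end{proof}

\begin{prop}\label{genus}
Suppose that $\R^m$ is free over $\A$ and that $m$ satisfies (N1). Then $N\mid2m$.
\end{prop}

\begin{proof}
Write $\R^m=\A x$ and put $y=x/Y_m\in V_K(\phi_m)$. For $\psi\in\widehat W$, we have
$$\OO[G]y\eps_\psi=\OO[G]\prod_{p\notin R}\R_p^m\eps_\psi.$$
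We claim that each $\OO[G]\R_p\eps_\psi$ with $p\notin R$ is stable under $\dagger$. If $p=2$, it is generated by $\psi(\R_2)$, which spans a power of the unique prime above $2$ in some $\Q^{(2^k)}$. If $p$ is odd and $\psi(W_p)\neq1$, use Proposition \ref{pieces}(c). If $p$ is odd and $\psi(W_p)=1$, then $g\eps_\psi=g^{-1}\eps_\psi$ for all $g\in G_p$, and the claim follows because $\R_p$ is stable under complex conjugation.

Lemma \ref{kronecker} now gives $(y/y^\dagger)\eps_\psi=\zeta g\eps_\psi$. Since $y/y^\dagger\in V_K(\phi_{2m})$, we obtain
$$\phi_{2m}(\omega)\eps_\psi=(\omega(\zeta)/\zeta)\eps_\psi\qquad(\omega\in\Omega_{K(\psi)}).$$
For $\psi=1$, this shows that $\phi_{2m}(\Omega_K)\subseteq W$. Next let $\psi$ have $p$-power order. Taking $p$-primary components in $\psi(\phi_{2m}(\omega))=\omega(\zeta)/\zeta$ shows that $\psi\circ\phi_{2m}$ factors through $\Gal(K\Q^{(p^\infty)}/K)$. Having $p$-power order, it factors through $\Gal(K\B_p/K)$. Such $\psi$ generate $\widehat W$, so $\phi_{2m}(\Omega_{K\B})=1$. Now apply \eqref{translate}.
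\end{proof}

\begin{corollary}
Suppose that $L/K$ has a normal integral basis. Then $L\subseteq K'\Q^{(m)}$, where $K'$ is a compositum of quadratic extensions of $K$ and $m$ is prime to the conductor of $K$.
\end{corollary}

\begin{proof}
Here $W=1$. Hence $e_p=1$ for $p\in R$ by Proposition \ref{ramified}, and $N\mid2$ by Proposition \ref{genus}. Let $X_{K'}$ be generated by $X_K$ and the $\xi^\flat$ with $\xi\in X_L$.
\end{proof}

\section{Proof of Theorem \ref{order}}\label{proof-order}

For $p\in Q$, write $T_p=\langle g_p\rangle$, and let $\fe_p$ be the ideal of $\OO_K[T_p]$ generated by $1+g_p$ and $\fa_p$. It is trivial away from $p$, hence invertible, and its two character values are $\OO_K$ and $\fa_p$. For a character $\psi$ of $W'$, put
$$\fe_\psi=\A_\psi\prod_{p\in Q,\ \psi(W_p)=1}\fe_p.$$
Let $d=1$ if $[L:K]$ is odd, and let $d$ be the $2$-part of $[L:\Q]$ otherwise.

\begin{prop}\label{upper}
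If $dN\mid m$, then $\R^m\eps_\psi\cong\fe_\psi^{m/2}$ for every character $\psi$ of $W'$. (If $m$ is odd, then $Q$ is empty and the right side means $\A_\psi$.)
\end{prop}

\begin{proof}
We compute the contribution of each $\R_p^m$ to $\OO\R^m\eps_\psi$ in Proposition \ref{product}.
\begin{itemize}
\item The primes in $R$ together contribute $Y_m$.
\item If $G_2=1$, the prime $2$ contributes $1$. Otherwise $e_2|G_2|$ divides $m$, and it contributes $x_2^{m/e_2}$, which lies in $\Q[G]$ by \eqref{xp}.
\item An odd $p\notin R$ with $\psi(W_p)\neq1$ contributes a power of $\sqrt{p^*}\in K(\psi)$, by Proposition \ref{pieces}(c).
\item An odd $p\notin R$ with $\psi(W_p)=1$ contributes $|W_p|^m\fe_p^{m/2}$ if $p\in Q$, and $|W_p|^m$ otherwise, by Lemmas \ref{basic} and \ref{tameval}.
\end{itemize}
Hence $\OO\R^m\eps_\psi=\OO\fe_\psi^{m/2}yY_m$ for some $y\in K(\psi)[G]^\times$.

By \eqref{translate} and the choice of $d$, the map $\phi_m=\phi_N^{m/N}$ takes values in $W'$ and is trivial on $\Omega_{K\B}$. Suppose that the $p$-primary component of $\psi$ has order $p^k>1$. Let $K(\psi)$ contain exactly $p^j$ roots of unity of $p$-power order, so that $j\geq k$. On $\Omega_{K(\psi)}$, the $p$-primary component of $\psi\circ\phi_m$ is a character of the cyclotomic $\Z_p$-extension, of order dividing $p^k$. It is therefore a power of the Kummer character $\omega\mapsto\omega(\zeta_{p^{j+k}})/\zeta_{p^{j+k}}$.

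Thus there is $\zeta\in\mu$ with $\psi(\phi_m(\omega))=\omega(\zeta)/\zeta$ for all $\omega\in\Omega_{K(\psi)}$. It follows that $\zeta yY_m\eps_\psi\in V_{K(\psi)}(h^m)$. Lemma \ref{descent}, applied over $K(\psi)$, gives $\R^m\eps_\psi=\fe_\psi^{m/2}\zeta yY_m$.
\end{proof}

\begin{lemma}\label{ambiguous}
The least common multiple of the orders of the $\fe_\psi$ in $\Pic(\A_\psi)$ has the same odd part as $D$.
\end{lemma}

\begin{proof}
Call an invertible ideal \emph{negligible} if its class has $2$-power order. Write $G=G'\times G''$, with $|G'|$ odd and $G''$ a $2$-group, and put $\Lambda_\psi=\OO_{K(\psi)}[G']\eps_\psi$. Let $\fd_{g,\psi}$ be the product of the $\fa_p$ with $p\in Q$, $g_p=g$ and $\psi(W_p)=1$. Fix $m\geq1$. We first show that
\begin{equation}\label{negligible}
\fe_\psi^m\textrm{ is negligible}\iff\fd_{g,\psi}^m\Lambda_\psi\textrm{ is negligible for all $g$ of order $2$}.
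\end{equation}

Suppose that $\fe_\psi^m$ is negligible. By \eqref{twisted}, a character $\chi$ of $G''$ induces a ring homomorphism $\A_\psi\to\OO_{K(\psi,\chi)}\otimes_{\OO_{K(\psi)}}\Lambda_\psi$. It carries $\fe_\psi$ to the ideal generated by $\prod_{\chi(g)=-1}\fd_{g,\psi}$. The target is projective of $2$-power rank over $\Lambda_\psi$. Taking norms, we find that the classes $c_g$ of $\fd_{g,\psi}^m\Lambda_\psi$ in $\Pic(\Lambda_\psi)\otimes\Z[1/2]$ satisfy $\sum_g(1-\chi(g))c_g=0$ for all $\chi$. By orthogonality of characters, each $c_g$ is zero.

Conversely, we are free to multiply $m$ by a power of $2$, so suppose that $\fd_{g,\psi}^m\Lambda_\psi=\pi\Lambda_\psi$. Let $\varphi$ act on coefficients as a Frobenius element at $2$, and on $G'$ by squaring. It fixes $\eps_\psi$, so it is an automorphism of $\Lambda_\psi$, and it preserves $\fd_{g,\psi}\Lambda_\psi$. Hence $\pi^2/\varphi(\pi)$ is another generator, and it is congruent to $1$ modulo every prime of $K(\psi)$ above $2$. After multiplying $m$ by a further power of $2$, we may therefore assume that $\pi\equiv1\bmod2\Lambda_\psi$. The element $1+\frac{\pi-1}{2}(1-g)$ of $\Lambda_\psi[g]$ is a unit at $2$, and takes the values $1$ and $\pi$ at $g=1$ and $g=-1$. The product of these elements over all $g$ generates $\fe_\psi^m$. This proves \eqref{negligible}.

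Suppose now that the right side of \eqref{negligible} holds for all $\psi$. Taking $\psi=1$ and applying the augmentation shows that each $\fd_g^m$ is negligible in $\OO_K$. Let $p\in Q$ with $W_p\neq1$, and take $\psi$ of order $p$ with $\psi(w_p)=\zeta_p$. Then $\fa_p=\fd_{g_p}\fd_{g_p,\psi}^{-1}$. Projection of $G'$ onto its Sylow $p$-subgroup induces an $\OO_K$-algebra map $\Lambda_\psi\to\Lambda_p$, so $\fa_p^m\Lambda_p$ is negligible. Thus the odd part of $D$ divides $m$.

Conversely, suppose that the odd part of $D$ divides $m$. If $p\in Q$ and $\psi(W_p)\neq1$, choose a multiple $b$ of $|G''|$ with $\psi(w_p)^b=\zeta_p$. Then $g\mapsto g^b\eps_\psi$ defines an $\OO_{K(\zeta_p)}$-algebra map $\Lambda_p\to\Lambda_\psi$, so $\fa_p^m\Lambda_\psi$ is negligible. As $\fd_{g,\psi}$ is obtained from $\fd_g$ by removing such factors $\fa_p$, the right side of \eqref{negligible} holds.
\end{proof}

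\begin{proof}[Proof of Theorem \ref{order}]
Part (a) was proved in Section \ref{global}. By Proposition \ref{ramified}, $2n$ satisfies (N1), so (b) follows from Proposition \ref{genus}.

Let $m$ be a multiple of $dN$. By \eqref{components}, Proposition \ref{upper} and Lemma \ref{ambiguous}, the odd part of $n$ divides $m$ if and only if the odd part of $D$ does. So $\lcm(N,n)$ and $\lcm(N,D)$ have the same odd part. Together with (b), this gives (c).

Suppose that $[L:K]$ is odd. Then $n\mid N$ by Proposition \ref{upper}. Put $m_0=\lcm_{p\in R}\,e_p$. Since $\phi_{m_0|G|}=1$, the quotient $N/m_0$ is odd. The odd part of $N$ divides $n$ by (b). Proposition \ref{ramified} gives $m_0\mid2n$, and $m_0\mid n$ if $W=1$. This proves (d).
\end{proof}

\begin{remark}\label{pell}
The $2$-part of $n$ is not determined by $N$ and $D$. Let $p\equiv q\equiv1\bmod4$ be distinct primes, $K=\Q(\sqrt{pq})$ and $L=K(\sqrt p)$. Then $N=2$ and $D=1$. This unramified extension has a normal integral basis exactly when $L=K(\sqrt u)$ for a unit $u\equiv1\bmod4$. If the fundamental unit $\epsilon>1$ of $K$ has norm $1$, we may take $u=\epsilon^3$. If it has norm $-1$, every totally positive unit is a square. So $n=2$ if and only if $x^2-pqy^2=-1$ has a solution in integers.
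\end{remark}

\section{Proofs of Theorems \ref{oddbase} and \ref{oddtop}}

\begin{lemma}\label{characters}
Suppose that $e_p\leq2$ for all $p\in R$. Then $N$ is a power of $2$ if and only if $\xi^\flat\in X_{K\B_K}$ for every $\xi\in X_L$ of odd order.
\end{lemma}

\begin{proof}
Let $\ell$ be an odd prime, and let $\xi$ run over the elements of $X_L$ of $\ell$-power order. Such a character lies in $X_{L^W}$ exactly when $\xi(U_\ell)=1$. So $\ell\nmid N$ if and only if
\begin{equation}\label{ell}
\xi^\flat\in X_{K\B_\ell}\textrm{ for all }\xi,\qquad\xi^\flat\in X_K\textrm{ whenever }\xi(U_\ell)=1.
\end{equation}
If $\B_\ell\subseteq\B_K$, then $U_\ell$ maps onto $\Gal(K\B_\ell/K)$, and the first condition implies the second.

If $\B_\ell\not\subseteq\B_K$, then $\ell\mid e_\ell$, so $\ell\notin R$. Moreover, the first layer of $K\B_\ell/K$ is unramified. Assume \eqref{ell}, and suppose that some $\xi^\flat\notin X_K$. Replacing $\xi$ by a power, we may assume that $\xi^\flat$ has order $\ell$ modulo $X_K$. Then $\xi(U_\ell)=\xi^\flat(U_\ell)=1$, contradicting \eqref{ell}. So in this case \eqref{ell} says precisely that all the $\xi^\flat$ lie in $X_K$.
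\end{proof}

\begin{proof}[Proof of Theorem \ref{oddbase}]
The integers $f$, $e_p$ and $n(L/K)$ are odd, the last by Theorem \ref{order}(a). So by Theorem \ref{order}(c), $L/K$ is Leopoldt if and only if $N$ and $D$ are powers of $2$. Note that for $\xi\in X_L$, the order of $\xi_p$ divides $e_p|T_p||W_p|$.

Suppose that $N$ is a power of $2$. Then no prime of $R$ divides $f$. If $\xi\in X_L$ has odd order, then $\xi^\flat\in X_{K\B_K}$ by Lemma \ref{characters}, and $\xi/\xi^\flat$ has conductor prime to $f$. If $\xi$ has $2$-power order, then $\xi_p^2=1$ for all $p\mid f$. This gives (a).

Conversely, assume (a). Then $|T_p|\leq2$ for $p\mid f$, so $e_p=1$ for $p\in R$. Let $\xi\in X_L$ have odd order. By (a), $\prod_{p\mid f}\xi_p\in X_{K\B_K}$. If $p\nmid f$ and $p\notin R$, then $\xi_p$ has $p$-power order, and so lies in $X_{\B_K}$. By Lemma \ref{characters}, $N$ is a power of $2$.

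It remains to examine $D$, assuming (a). Let $p\in Q$ with $W_p\neq1$. Then (a) forces $\B_p\subseteq\B_K$, which means that $K\cap\B_p=K_p\cap\B_p$. Hence $K_p\subseteq K(\zeta_p)$. The prime of $K_p$ above $p$ is generated by a norm of some $1-\zeta_{p^r}$, so $\fa_p\Lambda_p$ is principal. Finally, the classes of the $\fd_g$ have odd order, since $\fa_p^{e_p}=p\OO_K$. So $D$ is a power of $2$ if and only if (b) holds.
\end{proof}

\begin{remark}
Let $K$ be a cubic field of conductor $91$. It has class number $3$ and Hilbert class field $KK_7=KK_{13}$. As $13$ is a cube modulo $7$ and $7$ is not a cube modulo $13$, the ideal $\fa_{13}$ is principal and $\fa_7$ is not. So $K(\sqrt{13})/K$ is Leopoldt and $K(\sqrt{-7})/K$ is not, although both satisfy condition (a).
\end{remark}

Now suppose that $[L:K]$ is odd and that condition (a) of Theorem \ref{oddtop} holds. Put $P=\{p\in R:e_p=2\}$, so that $G_p\subseteq W$ for $p\in P$. For $\psi\in\widehat W$, and with $\tau_p$ as in \eqref{gauss}, define
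\begin{equation}\label{defJ}
J(\psi)=\prod_{p\in P,\ \psi(W_p)=1}\psi(\tau_p)^{|W|}\in\Q(\psi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{oddtop}]
Condition (a) is necessary by Proposition \ref{ramified}, so we assume it. Then $\B_p\subseteq\B_K$ for $p\in R$, and the characters of odd order in $X_K$ are unramified at these primes. Also, $X_L$ is generated by $X_K$ and characters of odd order. So Lemma \ref{characters} shows that (b) holds if and only if $N$ is a power of $2$. By Theorem \ref{order}(d), condition (b) is necessary, and we assume it too. We saw in the proof of Theorem \ref{order} that $N/\lcm_{p\in R}\,e_p$ is odd. Hence $N\mid2$ and $n(L/K)\mid2$.

Put $w=|W|$. This is odd, so $L/K$ is Leopoldt if and only if $\R^w$ is free. The homomorphism $\phi(\omega)=h(\omega)\prod_{p\in R\setminus P}h(\omega_p)^{-1}$ satisfies
$$\phi(\omega)^2=\phi_2(\omega)\prod_{p\in P}h(\omega_p^2)\in W.$$
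As $|G|$ is odd, $\phi^w=1$. Therefore $Y=\prod_{p\in R\setminus P}x_p^w$ lies in $V_K(h^w)$.

Fix $\psi\in\widehat W$. The primes in \eqref{defJ} are unramified in $\Q(\psi)$ and have ramification index $2$ in $K(\psi)$. So $J(\psi)\OO_{K(\psi)}=\fb^2$ for an ideal $\fb$ of $K(\psi)$. For each of these primes, Proposition \ref{norm} gives $\OO\psi(\R_p)^2=|W_p|^2\psi(\tau_p)\OO$. As in the proof of Proposition \ref{upper}, every other prime outside $R\setminus P$ contributes an element of $K(\psi)^\times$ to $\OO\R^w\eps_\psi$. Hence $\OO\R^w\eps_\psi=\OO\fb\A_\psi yY$ with $y\in K(\psi)^\times$, and Lemma \ref{descent} gives $\R^w\eps_\psi\cong\fb\A_\psi$.

By \eqref{twisted}, $\A_\psi=\OO_{K(\psi)}[G]\eps_\psi$, which is free of odd rank over $\OO_{K(\psi)}$. Since $\fb^2$ is principal, taking norms shows that $\fb\A_\psi$ is principal if and only if $\fb$ is. This is condition (c).

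Finally, suppose that $L/K$ is tame. If it has a normal integral basis, then $N=1$ by Theorem \ref{order}(d). So the primes of $R$ are unramified in $K$, and $\xi^\flat\in X_K$ for all $\xi\in X_L$. The characters $\xi/\xi^\flat$ then define a field $L'$ as required. Conversely, if $L=KL'$ with coprime conductors, then $L'/\Q$ is tame and $\OO_L=\OO_K\otimes\OO_{L'}$. The Hilbert--Speiser theorem gives a normal integral basis of $L'/\Q$, and this is also one for $L/K$.
\end{proof}

\begin{remark}
The second alternative in (a) does occur for Leopoldt extensions. Let $K=\Q(\sqrt{-7})$, and let $L$ be its compositum with a cubic field of conductor $63$. Then $T_7=W=G$ and $e_7=2$. Condition (c) holds because $K(\zeta_3)$ has class number $1$, so $L/K$ is Leopoldt. In contrast, the tame cubic extension $\Q^{(7)}/K$ has $n(\Q^{(7)}/K)=2$ by Theorem \ref{primepower}.
\end{remark}

\end{document}
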